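\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Btt}{\ensuremath{\mathrm{TT}^{\Box}_{\mathcal C}}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\DEF}{\mathrel{:\mkern-2mu\equiv}}
\newcommand{\Let}[3]{\kw{let}\ #1=#2\ \kw{in}\ #3}
\newcommand{\If}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\Case}[1]{\kw{case}\ #1\ \kw{of}\ \kw{inl}(x)\Rightarrow t_1\mid\kw{inr}(y)\Rightarrow t_2}
\newcommand{\ev}[2]{\Mapsto^{#1}_{#2}}
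\newcommand{\evw}[1]{\Mapsto_{#1}}
\newcommand{\al}[1]{\Rrightarrow_{#1}}
\newcommand{\alb}[1]{\Rrightarrow_{!#1}}
\newcommand{\ask}{\kw{ask}}
\newcommand{\chk}{\kw{chk}}
\newcommand{\upd}{\kw{upd}}
\newcommand{\md}{\kw{mod}}
\newcommand{\suc}{\s{succ}}
\newcommand{\rec}{\s{natrec}}
\newcommand{\cont}{\s{CONT_p}}
\newcommand{\intitle}[1]{\smallskip\noindent\textbf{\textsf{#1}}}

\title{Effectful Realizers of Continuity in \Btt:\\ a Proof by Replay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen and Rahli showed that the effectful type theories \Btt{} realize a
continuity principle by a program that records, in a reference cell, the
largest position at which a functional inspects its argument. We give a short
proof of their theorem, for the same program and the same semantics. A call to
the argument is treated as one strict operator of an otherwise pure language.
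A single induction over a pure computation then replaces the two simulation
relations and the invariant on the cell used in the original proof. The
argument needs only one of the three original assumptions, and it allows the
nearby sequence in the principle to have side effects.
\end{abstract}

\section{Introduction}

The family \Btt~\cite{CR22,CR24} consists of extensional type theories whose
programs can allocate, read and overwrite stateful \emph{choices}, such as
reference cells. Types are interpreted by forcing over the possible states,
relative to a modality~$\Box$.

Brouwer's continuity principle asserts that the value of a functional $F$ at a
sequence of numbers $\alpha$ is fixed by finitely many entries of $\alpha$.
With a reference cell one can compute how many: run $F$ on a copy of $\alpha$
that keeps track of the largest index requested~\cite{Lon99}. The main theorem
of Cohen and Rahli~\cite[Thm.~4.1]{CR24} is that this program realizes the
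principle in \Btt, for pure functionals and pure sequences.

Their proof starts from a run of the stateful program and analyses it three
times. A simulation shows that the result is independent of the name of the
cell. An invariant shows that the final content of the cell bounds its earlier
contents. A second simulation compares the run with one on a nearby sequence
$\beta$. Each of the three is an induction over computations that rests on a
syntactic relation with a clause for each admitted term former.

We start instead from a run that leaves the state unchanged. The wrappers
placed around $\alpha$ and $\beta$ all have the form $\lambda x.K[x]$, where $K$
is an \emph{evaluation context}. If we abbreviate $K$ to a unary operator
$\ask$, then the runs to be compared are runs of one and the same term, and
only the expansion of $\ask$ varies. One induction, with two non-trivial cases,
replays the first run under the other expansions (Lem.~\ref{lem:replay}). Both
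the behaviour of the realizer and its correctness can be read off from it.

The result is slightly stronger than the original. Of the three assumptions
made in~\cite{CR24} we keep only the one saying that a number just written can
be read back. We also do not need $\beta$ to be pure. We take the definitions
from~\cite{CR24}, but none of its lemmas.

\intitle{Roadmap.}
Sec.~\ref{sec:background} recalls the part of \Btt{} that the theorem mentions
and derives a few elementary properties of its semantics.
Sec.~\ref{sec:proof} states and proves the theorem, with the central argument
in Sec.~\ref{sec:replay}. Sec.~\ref{sec:related} discusses earlier work and the
sources of the ideas used.

\section{\texorpdfstring{\Btt}{BoxTT}: Syntax \& Semantics}
\label{sec:background}

The definitions in this section are those of~\cite[Sec.~2]{CR24}. Our reasoning
is constructive. It has not been machine-checked. As usual, the terms that are
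evaluated, stored, or quantified over in the semantics are closed.

\subsection{Worlds}

Worlds $w$ form a set preordered by $\sqsubseteq$, and $\delta$ ranges over
choice names. A partial function $\s{read}(w,\delta)$ returns the current
choice for $\delta$, and $\s{write}(w,\delta,t)$ is the world after $t$ has been
chosen. A name $\s{new}(w)$ is allocated by moving to the world $\s{start}(w)$.
A predicate $\s{comp}(\delta,w)$ says that $\delta$ is compatible with the
restriction to numeric choices. (Only this restriction occurs, so we omit it
from the notation.) Among the laws of every \Btt{} theory are the following:
\[
w\sqsubseteq\s{write}(w,\delta,t),\qquad
w\sqsubseteq\s{start}(w),\qquad
\s{comp}(\s{new}(w),\s{start}(w)),
\]
and $\s{comp}(\delta,\cdot)$ is preserved by $\sqsubseteq$.

\subsection{Syntax and Operational Semantics}

The \emph{values} $v$ are the abstractions $\lambda x.t$, the constant $\star$,
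the numerals $\num n$, the pairs $\langle t_1,t_2\rangle$, the injections
$\kw{inl}(t)$ and $\kw{inr}(t)$, the names $\delta$, and the terms headed by a
type former. The other terms are the variables, the terms $\nu x.t$, and the
terms headed by one of the nine \emph{strict operators} in this grammar of
evaluation contexts:
\[
\begin{array}{rcl}
E&::=&[\,]\ \mid\ E\,t\ \mid\ \kw{fix}(E)\ \mid\ \Let xEt\ \mid\ \suc(E)
\ \mid\ \rec(E,t_1,t_2)\ \mid\ \Let{x,y}Et\\
&\mid&(\Case E)\ \mid\ {!E}\ \mid\ E:=t.
\end{array}
\]
The position of $E$ is the operator's \emph{principal argument}. A computation
step contracts a redex in an evaluation context. The \emph{pure rules} neither
consult nor change the world:
\[
\begin{array}{c}
(\lambda x.t)\,u\mapsto t[x\backslash u]\qquad
\kw{fix}(v)\mapsto v\ \kw{fix}(v)\qquad
\Let xvt\mapsto t[x\backslash v]\qquad
\suc(\num n)\mapsto\num{n+1}\\[3pt]
\rec(\num0,t_1,t_2)\mapsto t_1\qquad
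\rec(\num{n+1},t_1,t_2)\mapsto t_2\ \num n\ \rec(\num n,t_1,t_2)\\[3pt]
\Let{x,y}{\langle t_1,t_2\rangle}t\mapsto t[x\backslash t_1;y\backslash t_2]\\[3pt]
(\Case{\kw{inl}(t)})\mapsto t_1[x\backslash t]\quad\text{and symmetrically for }\kw{inr}.
\end{array}
\]
There are three more rules. In a world $w$, the term $!\delta$ steps to
$\s{read}(w,\delta)$ and stays in $w$; the term $\delta:=t$ steps to $\star$ and
moves to $\s{write}(w,\delta,t)$; and $\nu x.t$ steps to
$t[x\backslash\s{new}(w)]$ and moves to $\s{start}(w)$. Evaluation is
deterministic, and it only ever extends the world.

We write $t\ev w{w'}u$ if $t$ computes to $u$ in zero or more steps that lead
from $w$ to $w'$, and $t\evw wu$ if this holds for some $w'$. Moreover,
\[
t\al wu\ \DEF\ \forall w'\sqsupseteq w.\ t\evw{w'}u,\qquad\qquad
t\alb wu\ \DEF\ \forall w'\sqsupseteq w.\ t\ev{w'}{w'}u.
\]
A term is \emph{name-free} if it contains no name and no $\nu$. A term $t$ is
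\emph{pure at $w$} if $t\alb wt_0$ for some name-free $t_0$.

Sequencing $t_1;t_2$ and the conditional are $\kw{let}$ and $\kw{case}$ with
unused variables. We put $\s{tt}\DEF\kw{inl}(\star)$,
$\s{ff}\DEF\kw{inr}(\star)$, and
\[
\begin{array}{ll}
\s{iszero}(t)\DEF\rec(t,\s{tt},\lambda m.\lambda r.\s{ff})&
t_1-t_2\DEF\rec(t_2,t_1,\lambda m.\lambda r.\s{pred}(r))\\
\s{pred}(t)\DEF\rec(t,\num0,\lambda m.\lambda r.m)&
t_1<t_2\DEF\If{\s{iszero}(t_2-t_1)}{\s{ff}}{\s{tt}}.
\end{array}
\]
Thus $t_1<t_2$ evaluates $t_1$, then $t_2$, and compares the two numerals by
pure steps.

\subsection{Forcing Interpretation}

The modality is required to satisfy five axioms, where $P$ and $Q$ are
predicates on worlds:
\[
\begin{array}{ll@{\qquad}ll}
\Box_1&\Box_wP\to\Box_{w'}P\ \text{ for }w'\sqsupseteq w&
\Box_4&(\forall w'\sqsupseteq w.\,P\,w')\to\Box_wP\\
\Box_2&\Box_w(w'.\,P\,w'\to Q\,w')\to\Box_wP\to\Box_wQ&
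\Box_5&\Box_w(w'.\,A)\to A\ \text{ for $A$ constant}\\
\Box_3&\Box_w(w'.\,\Box_{w'}P)\to\Box_wP.
\end{array}
\]
The judgement $w\vDash t\equiv t'\in\s{Pure}$ means that $t$ and $t'$ are pure
at $w$. For the other types $T$ that we need, $w\vDash t\equiv t'\in T$ means
$\Box_w(w'.\,\varphi)$, where $\varphi$ is given below and the judgements inside
$\varphi$ are taken at $w'$. We shorten $t\equiv t\in T$ to $t\in T$.
\[
\begin{array}{l@{\qquad}l}
T&\varphi\\\hline
\s{Nat}&\exists n.\ t\evw{w'}\num n\wedge t'\evw{w'}\num n\\
\s{NoRead}&\forall v.\ (t\evw{w'}v\to t\al{w'}v)\wedge(t'\evw{w'}v\to t'\al{w'}v)\\
\Pi x{:}A.B&\forall u,u'.\ u\equiv u'\in A\to t(u)\equiv t'(u')\in B[x\backslash u]\\
\Sigma x{:}A.B&\exists u,u',s,s'.\ t\evw{w'}\langle u,s\rangle\wedge t'\evw{w'}\langle u',s'\rangle
 \wedge u\equiv u'\in A\wedge s\equiv s'\in B[x\backslash u]\\
\{x:A\mid B\}&\exists s,s'.\ t\equiv t'\in A\wedge s\equiv s'\in B[x\backslash t]\\
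A+B&\exists u,u'.\ (t\evw{w'}\kw{inl}(u)\wedge t'\evw{w'}\kw{inl}(u')\wedge u\equiv u'\in A)
 \vee(\text{likewise for }\kw{inr},B)\\
u=u'\in A&u\equiv u'\in A\\
\|A\|&t\in A\wedge t'\in A\\
A\cap B&t\equiv t'\in A\wedge t\equiv t'\in B
\end{array}
\]
Equality of types, $w\vDash T\equiv T'$, is structural, and $T$ is a type if
$T\equiv T$. The constants are types, and $+$, $\cap$, $\|\cdot\|$ are compared
componentwise. Two $\Pi$, $\Sigma$ or set types are equal if their domains are
equal and, in all extensions, their bodies are equal at equal arguments. Two
equality types are equal if their underlying types are equal and, in all
extensions, so are their corresponding sides. The interpretation is also closed
under $\Box$ and under evaluation of types. This will play no role, because our
types are already values and a $\Box$ in a hypothesis can be opened as
explained next.

We use the abbreviations $\s{Unit}\DEF(\num0=\num0\in\s{Nat})$,
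$\s{Bool}\DEF\s{Unit}+\s{Unit}$, $|A|_{\kw c}\DEF A\cap\s{Pure}$, and
\[
\N\DEF\s{Nat}\cap\s{NoRead},\qquad
\B\DEF\N\to\N,\qquad
\B_n\DEF\{x:\N\mid x<n\}\to\N.
\]
In $\B_n$ the Boolean $x<n$ is read as the type $(x<n)=\s{tt}\in\s{Bool}$.

\intitle{Reasoning under $\Box$.}
All membership judgements are monotone in the world, by $\Box_1$ or by the
definition of purity. To prove $\Box_wP$ it suffices, by $\Box_4$, to prove $P$
at all extensions of $w$. Hypotheses of the form $\Box_wQ$ are used in two ways.
\begin{itemize}
\item \emph{Opening.} If the goal is $\Box_wP$, it suffices to prove
  $\Box_{w'}P$ for each $w'\sqsupseteq w$ that satisfies $Q$; apply $\Box_4$,
  $\Box_2$ and $\Box_3$. We then rename $w'$ to $w$ and keep all monotone
  hypotheses. Finitely many hypotheses can be opened together, because $\Box_2$
  and $\Box_4$ give $\Box_wQ\wedge\Box_wQ'\to\Box_w(Q\wedge Q')$.
\item \emph{Non-emptiness.} Some $w'\sqsupseteq w$ satisfies $Q$. Indeed, if $A$
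  denotes this statement, then $\Box_4$ and $\Box_2$ give $\Box_w(w'.\,A)$, and
  $\Box_5$ gives $A$.
\end{itemize}

\begin{lem}[Numbers and Functions]\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] $w\vDash t\equiv t'\in\N$ iff
  $\Box_w(w'.\,\exists n.\ t\al{w'}\num n\wedge t'\al{w'}\num n)$.
\item[(b)] If $w\vDash f\equiv g\in A\to\N$ and $w\vDash u\equiv u'\in A$, then
  $w\vDash f(u)\equiv g(u')\in\N$.
\item[(c)] Equality in $\N$, in $\B$ and in $\B\to\N$ is symmetric and transitive.
\end{enumerate}
\end{lem}
\begin{proof}
(a) From left to right, open the intersection and then its two components. The
terms compute to a common numeral at the current world, and the clause for
$\s{NoRead}$ extends this to all later worlds. Conversely, after opening, the
conditions for $\s{Nat}$ and $\s{NoRead}$ hold in all extensions, the second by
determinism.
(b) Open the first hypothesis.
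(c) For $\N$ use (a) and determinism. The two properties pass from $A$ to
$A\to\N$ by (b): given $u\equiv u'\in A$, the hypothesis $f\equiv g$ yields
$f(u')\equiv g(u)$, and $f\equiv g\equiv h$ yields
$f(u)\equiv g(u)\equiv h(u')$.
\end{proof}

From now on, an equality in $\N$ is always opened in the form (a).

\section{Proof of Continuity}
\label{sec:proof}

The principle and its realizer are as follows:
\begin{align*}
\cont&\DEF\Pi F{:}|\B\to\N|_{\kw c}.\ \Pi\alpha{:}|\B|_{\kw c}.\ \|S(F,\alpha)\|\\
S(F,\alpha)&\DEF\Sigma n{:}\N.\ \Pi\beta{:}|\B|_{\kw c}.\
  (\alpha=\beta\in\B_n)\to(F(\alpha)=F(\beta)\in\N)\\[4pt]
R&\DEF\lambda F.\lambda\alpha.\langle\md(F,\alpha),\lambda\beta.\lambda e.\star\rangle\\
\md(F,\alpha)&\DEF\nu z.\big((z:=\num0);\ F(\upd(z,\alpha));\ \suc(!z)\big)\\
\upd(\delta,\alpha)&\DEF\lambda x.\Let yx{\big((\If{{!\delta}<y}{\delta:=y}{\star});\ \alpha(y)\big)}.
\end{align*}

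\begin{thm}[Continuity Principle]\label{thm:main}
Suppose that for all $\delta$, $w$ and $k\in\nat$,
\begin{equation}\tag{Asm}\label{asm}
\s{comp}(\delta,w)\ \to\ \s{read}(\s{write}(w,\delta,\num k),\delta)=\num k.
\end{equation}
Then in every world $w$, $\cont$ is a type and $w\vDash R\in\cont$. The same
holds if $\beta$ ranges over $\B$ instead of $|\B|_{\kw c}$.
\end{thm}

The proof has three parts. Typing provides a terminating run of $F$ on a
wrapped copy of $\alpha$ that records nothing (Sec.~\ref{sec:purity}). This run
can be replayed with other wrappers (Sec.~\ref{sec:replay}). Replaying it with
$\upd$ evaluates $\md(F,\alpha)$, and replaying it with $\beta$ shows that the
result is a modulus (Sec.~\ref{sec:modulus}). Sec.~\ref{sec:inhabit} then
unfolds the type $\cont$.

\subsection{Assumptions}

Condition \eqref{asm} is $\mathrm{Asm}_3$ of~\cite[Sec.~4.2]{CR24}, so
Thm.~\ref{thm:main} contains the theorem proved there. Their $\mathrm{Asm}_1$ is
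the non-emptiness of $\Box$, which we derived above from the axioms. Their
$\mathrm{Asm}_2$ says that a cell keeps containing a number in all later
worlds. We do not need it, since we never give a type to $\upd(\delta,\alpha)$.

We say that $\delta$ \emph{holds $j$ at $w$} if $\s{comp}(\delta,w)$ and
$\s{read}(w,\delta)=\num j$. By \eqref{asm}, writing $\num j$ to a compatible
name leads to a world at which it holds $j$.

\subsection{Purity}
\label{sec:purity}

A pure sequence behaves like a fixed table of numbers.

\begin{lem}\label{lem:table}
If $\alpha$ is pure at $w$ and $w\vDash\alpha\in\B$, then there is a function
$a:\nat\to\nat$ such that $\alpha(\num i)\alb w\num{a(i)}$ for all $i$.
\end{lem}
\begin{proof}
Let $\alpha\alb w\alpha_0$ with $\alpha_0$ name-free. Since
$w\vDash\alpha(\num i)\in\N$, non-emptiness gives $w_0\sqsupseteq w$ and $n$ with
$\alpha(\num i)\evw{w_0}\num n$. By determinism,
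$\alpha_0(\num i)\evw{w_0}\num n$. A name-free term can only step by a pure rule,
and the result is again name-free. So this computation is valid in every world
and leaves it unchanged. Put $a(i)=n$.
\end{proof}

The wrapper that records nothing merely checks that its argument is a number:
\[
\chk(\beta)\DEF\lambda x.\Let yx{(\suc(y);\ \beta(y))}.
\]

\begin{lem}\label{lem:chk}
If $w\vDash\beta\in\B$ then $w\vDash\beta\equiv\chk(\beta)\in\B$.
\end{lem}
\begin{proof}
Let $w'\sqsupseteq w$ and $w'\vDash u\equiv u'\in\N$. After opening, $u$ and $u'$
compute to some $\num i$ in all extensions of $w'$. Then
$w'\vDash u\equiv\num i\in\N$, so $w'\vDash\beta(u)\equiv\beta(\num i)\in\N$.
Opening again, $\beta(u)\al{w'}\num n$ and $\beta(\num i)\al{w'}\num n$ for some
$n$. From any extension of $w'$, the term $\chk(\beta)(u')$ computes to
$\beta(\num i)$ in a further extension, and hence to $\num n$. Therefore
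$w'\vDash\beta(u)\equiv\chk(\beta)(u')\in\N$.
\end{proof}

\subsection{Replaying a Computation}
\label{sec:replay}

\begin{defi}[Skeletons and Probes]
A \emph{skeleton} is a term built from the name-free syntax and one more strict
operator, $\ask(t)$. Evaluation contexts of skeletons may thus contain
$\ask(E)$. A \emph{probe} is a term $p=\lambda x.\Let yxq$ where $q$ has no free
variable other than $y$. The \emph{expansion} $t^p$ of a skeleton $t$ is the
\Btt{} term defined by
\[
\ask(u)^p\DEF\Let y{u^p}q
\]
and by commuting with every other term former.
\end{defi}

Both $\chk(\beta)$ and $\upd(\delta,\alpha)$ are probes, and
$(\lambda x.\ask(x))^p=p$ for every probe $p$. Skeletons are only a notation for
families of terms, and the theory itself is unchanged.

\begin{example}
Let $F=\lambda f.f(f(\num0))$ and $\alpha=\lambda n.\suc(\suc(n))$. The skeleton
$F(\lambda x.\ask(x))$ reduces by pure rules to $\ask(\ask(\num0))$. Answering
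the inner query gives $\ask(\num2)$, and answering that one gives $\num4$. The
expansions by $\chk(\alpha)$ and by $\upd(\delta,\alpha)$ pass through the
expansions of these same skeletons. While the inner query is being answered,
the code of the outer one is just part of the evaluation context.
\end{example}

\begin{lem}[Decomposition]\label{lem:dec}
Every closed skeleton $t$ falls under one of the following cases.
\begin{description}
\item[Value.] $t$ is a value.
\item[Pure step.] There is a closed skeleton $t'$ such that $t^p$ steps to
  ${t'}^p$ by a pure rule, for every probe $p$.
\item[Query.] $t=E[\ask(v)]$ for an evaluation context $E$ and a value $v$.
\item[Stuck.] For every probe $p$, $t^p$ is not a value and has no step in any world.
\end{description}
\end{lem}
\begin{proof}
Expansion commutes with substitution, because $\Let y{[\,]}q$ has no free
variables. It maps evaluation contexts to evaluation contexts, because
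$\Let y{[\,]}q$ is one. It maps a value to a value with the same outermost
constructor, and it fixes numerals.

If $t$ is not a value, follow principal arguments to write $t=E[r]$, where $r$ is
a strict operator whose principal argument is a value $v$. If the operator is
$\ask$, then $t$ is a query. Otherwise, which rule applies to $r^p$, if any,
depends only on the operator and on the outermost constructor of $v$. That
constructor is not a name, so only a pure rule can apply. If none does, then
$t^p$ is stuck for all $p$. If one does, it also contracts $r$ to a skeleton
$r'$, and it contracts $r^p$ to ${r'}^p$ since expansion commutes with
substitution. Take $t'=E[r']$.
\end{proof}

\begin{lem}[Replay]\label{lem:replay}
Suppose that $\alpha(\num i)\alb w\num{a(i)}$ for all $i\in\nat$. Let $t$ be a
closed skeleton with $t^{\chk(\alpha)}\evw{w_0}\num m$ for some
$w_0\sqsupseteq w$. Then there is a $k\in\nat$ such that, for all
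$w_1\sqsupseteq w$ and all $\beta$, $\delta$, $j$:
\begin{enumerate}
\item[(1)] if $\beta(\num i)\al{w_1}\num{a(i)}$ for all $i\le k$, then
  $t^{\chk(\beta)}\evw{w_1}\num m$;
\item[(2)] if $\delta$ holds $j$ at $w_1$, then
  $t^{\upd(\delta,\alpha)}\ev{w_1}{w_2}\num m$ for some $w_2$ at which $\delta$
  holds $\max(j,k)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use strong induction on the length of the given computation and apply
Lem.~\ref{lem:dec} to $t$. The stuck case is impossible. If $t$ is a value, then
$t=\num m$ and we take $k=0$. If $t$ makes a pure step to $t'$, then the $k$ that
the induction hypothesis gives for $t'$ also works for $t$.

Suppose that $t=E[\ask(v)]$. After one step, $t^{\chk(\alpha)}$ has
$\suc(v^{\chk(\alpha)})$ in evaluation position. It is not stuck, so $v$ is a
numeral $\num i$. Let $t'=E[\num{a(i)}]$. Then
$t^{\chk(\alpha)}\ev{w_0}{w_0}{t'}^{\chk(\alpha)}$ in at least one step. By
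determinism the induction hypothesis applies to $t'$, and it gives a number
$k'$. Take $k=\max(i,k')$.

For (1), the expanded query computes to $\beta(\num i)$, and then to $\num{a(i)}$
because $i\le k$. So $t^{\chk(\beta)}$ computes to ${t'}^{\chk(\beta)}$, in some
$w_1'\sqsupseteq w_1$. The hypothesis on $\beta$ persists at $w_1'$ and
$k'\le k$, so the induction hypothesis completes the computation.

For (2), the expanded query reads $\num j$, and it writes $\num i$ if $j<i$. By
\eqref{asm} this leads to a world $w_1'\sqsupseteq w_1$ at which $\delta$ holds
$\max(j,i)$. Next $\alpha(\num i)$ computes to $\num{a(i)}$, ending in the same
world $w_1'$. We have reached ${t'}^{\upd(\delta,\alpha)}$. By the induction
hypothesis it computes to $\num m$, in a world at which $\delta$ holds
$\max(j,i,k')=\max(j,k)$.
\end{proof}

\subsection{The Modulus is a Number and a Modulus}
\label{sec:modulus}

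\begin{thm}\label{thm:mod}
Let $F$ and $\alpha$ be pure at $w$, with $w\vDash F\in\B\to\N$ and
$w\vDash\alpha\in\B$. There is an $n\in\nat$ such that:
\begin{enumerate}
\item[(A)] $\md(F,\alpha)\al w\num n$;
\item[(B)] if $w'\sqsupseteq w$, $w'\vDash\beta\in\B$, and
  $w'\vDash\alpha(\num i)\equiv\beta(\num i)\in\N$ for all $i<n$, then
  $w'\vDash F(\alpha)\equiv F(\beta)\in\N$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $F\alb wF_0$ with $F_0$ name-free, and let $t$ be the skeleton
$F_0(\lambda x.\ask(x))$. Then
\begin{equation}\label{eq:skeleton}
F(p)\alb wt^p\qquad\text{for every probe }p.
\end{equation}
Take $a$ from Lem.~\ref{lem:table}. By Lems.~\ref{lem:chk}
and~\ref{lem:basic}(b), $w\vDash F(\alpha)\equiv F(\chk(\alpha))\in\N$. By
non-emptiness, $F(\chk(\alpha))$ computes to some $\num m$ from some
$w_0\sqsupseteq w$. So does $t^{\chk(\alpha)}$, by \eqref{eq:skeleton} and
determinism. Take $k$ from Lem.~\ref{lem:replay} and put $n=k+1$.

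(A) From any extension of $w$, the term $\md(F,\alpha)$ allocates a compatible
name $\delta$ and writes $\num0$ to it, so that $\delta$ holds $0$. It then
evaluates $F(\upd(\delta,\alpha))$. By \eqref{eq:skeleton} and
Lem.~\ref{lem:replay}(2), this terminates in a world at which $\delta$ holds $k$.
Finally $\suc(!\delta)$ returns $\num{k+1}$.

(B) Open the $k+1$ equalities. For each $i\le k$, the terms $\alpha(\num i)$ and
$\beta(\num i)$ now compute to a common numeral in all extensions of $w'$, and
this numeral must be $\num{a(i)}$. Apply \eqref{eq:skeleton} and
Lem.~\ref{lem:replay}(1) to both sequences, at every extension of $w'$. This
gives $F(\chk(\alpha))\al{w'}\num m$ and $F(\chk(\beta))\al{w'}\num m$. With
Lem.~\ref{lem:chk} we obtain, at $w'$ and in $\N$,
\[
F(\alpha)\equiv F(\chk(\alpha))\equiv F(\chk(\beta))\equiv F(\beta).\qedhere
\]
\end{proof}

\subsection{Inhabiting the Principle}
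\label{sec:inhabit}

What remains is to unfold the interpretation of $\cont$. We use
Lem.~\ref{lem:basic} without further mention. By opening, equal members of
$|\B|_{\kw c}$, of $|\B\to\N|_{\kw c}$ and of $\{x:\N\mid x<n\}$ are equal in $\B$,
in $\B\to\N$ and in $\N$, respectively. This is all that we use about the domain
of $\beta$, so the argument covers both versions of the theorem.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
\emph{$\cont$ is a type.} Suppose that, at some world,
$F_1\equiv F_2\in\B\to\N$, $\alpha_1\equiv\alpha_2\in\B$,
$\beta_1\equiv\beta_2\in\B$ and $n_1\equiv n_2\in\N$. We must check that the two
equality types in $S$ respect these equalities. For the conclusion, we have
$F_1(\alpha_1)\equiv F_2(\alpha_2)$ and $F_1(\beta_1)\equiv F_2(\beta_2)$ in $\N$.
For the premise, let $u_1\equiv u_2\in\N$. After opening, $u_1<n_1$ and
$u_2<n_2$ compute to the same Boolean in all extensions, so they are equal in
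$\s{Bool}$. Hence $\B_{n_1}\equiv\B_{n_2}$. Sequences that are equal in $\B$ are
also equal in these types, so the premises are equal types too.

\emph{$R$ is a member.} By the clause for $\Pi$, used twice, we may take any $w$
with $w\vDash F_1\equiv F_2\in|\B\to\N|_{\kw c}$ and
$w\vDash\alpha_1\equiv\alpha_2\in|\B|_{\kw c}$, and must show
\[
w\vDash R\,F_1\,\alpha_1\equiv R\,F_2\,\alpha_2\in\|S(F_1,\alpha_1)\|.
\]
After opening, the four terms are pure at $w$. By the clause for $\|\cdot\|$ it
suffices to show $w\vDash R\,F\,\alpha\in S(F_1,\alpha_1)$ when $(F,\alpha)$ is
either $(F_1,\alpha_1)$ or $(F_2,\alpha_2)$. In both cases $F\equiv F_1$ and
$\alpha\equiv\alpha_1$, and Thm.~\ref{thm:mod} gives a number $n$ for $F$ and
$\alpha$.

The term $R\,F\,\alpha$ computes to
$\langle\md(F,\alpha),\lambda\beta.\lambda e.\star\rangle$ in every world. The
first component is in $\N$ by (A). For the second, note that a true equality
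type contains every term. So it suffices to take $w'\sqsupseteq w$ with
$w'\vDash\beta\in\B$ and, after opening the premise,
$w'\vDash\alpha_1\equiv\beta\in\B_{\md(F,\alpha)}$, and to prove
$w'\vDash F_1(\alpha_1)\equiv F_1(\beta)\in\N$.

If $i<n$, then $(\num i<\md(F,\alpha))\al{w'}\s{tt}$ by (A). Thus $\num i$ lies in
the domain of $\B_{\md(F,\alpha)}$, and
$\alpha(\num i)\equiv\alpha_1(\num i)\equiv\beta(\num i)$ in $\N$ at $w'$. Now (B)
supplies the middle link of
\[
F_1(\alpha_1)\equiv F(\alpha)\equiv F(\beta)\equiv F_1(\beta).\qedhere
\]
\end{proof}

\section{Conclusion and Related Works}
\label{sec:related}

We have validated the stateful realizer of continuity by one induction over a
computation. The bound $k$ is extracted from a run that involves no counter, so
it cannot depend on which cell is later allocated. The cell is only ever
reasoned about across a single query. The purity of $F$ provides the skeleton,
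and the purity of $\alpha$ keeps $\alpha$ from disturbing the cell. The sequence
$\beta$ is never run together with the counter, which is why it may have
effects. We do not address impure $F$ or $\alpha$, a question raised
in~\cite[Sec.~4.1]{CR24}.

The theorem and the realizer are due to Cohen and Rahli~\cite{CR24}, who first
proved a version for an earlier form of the theory in~\cite{CR23}. These are the
only earlier proofs that we know of. The programming technique is the one
described by Longley~\cite{Lon99}. From~\cite{CR24} we keep the step of using
the extensionality of $F$ to replace its argument by a call-by-value wrapper.
Our $\chk$ is their $\kw{cbv}$ with a test for numerals added. Wrappers that
force their argument to be a number also appear in the work of Rahli and
Bickford~\cite{RB16,RB18}, who validate continuity in Nuprl with a different
realizer, based on exceptions. Cohen, da Rocha Paiva, Rahli and
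Tosun~\cite{CRRT23} realize a stronger, inductive form of continuity in \Btt,
with another program and a classical termination argument.

Treating the argument of a functional as an oracle is an old idea, and
Lem.~\ref{lem:replay}(1) is a form of the use principle of computability
theory. Coquand and Jaber~\cite{CJ10} add a generic function to type theory,
Escard\'o~\cite{Esc13} adds an oracle to System~T, and Powell~\cite{Pow20} tracks
the queries made to an oracle symbol through a monadic translation. Xu~\cite{Xu26}
gives a recent uniform treatment of such translations for System~T. These
arguments proceed by induction on typed terms. They do not apply directly here,
where $F$ is an untyped program with general recursion, known only to inhabit
its type semantically.

Hofmann, Karbyshev and Seidl~\cite{HKS10}, and Bauer, Hofmann and
Karbyshev~\cite{BHK13}, show that functionals satisfying a semantic purity
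condition are given by question--answer strategies. Lem.~\ref{lem:dec} can be
seen as an elementary operational counterpart of that fact, obtained with the
standard technique of evaluation contexts~\cite{FH92}. What the present paper
adds is the observation that the whole call-by-value wrapper can serve as the
oracle operator, so that the literal realizer of~\cite{CR24} is covered by a
single replay argument.

\end{document}
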